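\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}[1]{\textbf{\textup{(#1)}}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Regularization by noise for a chain of ODEs: a short proof]
{Weak well posedness for a noise propagating through a chain of
differential equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
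We give a short proof of a theorem of Chaudru de Raynal and Menozzi. A chain of
differential equations, of which only the first is driven by a Brownian motion,
is weakly well posed under a weak H\"ormander condition and almost sharp H\"older
conditions on the drift, and its solution satisfies Krylov estimates. The drift of
the first component may be H\"older continuous, bounded, or in a subcritical
$L^q-L^p$ space. The proof rests on one inequality for the marginal laws of an
arbitrary solution. It is obtained by applying It\^o's formula to a Gaussian
function which follows a mollified flow.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns the system
\begin{equation}\label{SYST}
\begin{aligned}
dX^1_t&=F_1(t,X^1_t,\dots,X^n_t)\,dt+\sigma(t,X^1_t,\dots,X^n_t)\,dW_t,\\
dX^i_t&=F_i(t,X^{i-1}_t,\dots,X^n_t)\,dt,\qquad 2\le i\le n,
\end{aligned}
\end{equation}
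where $W$ is a Brownian motion in $\R^d$ and each $X^i$ takes values in $\R^d$.
The noise reaches level $i$ because the matrix $D_{x_{i-1}}F_i$ is invertible. In
the other variables $F_i$ is only H\"older continuous, so the system without noise
may have several solutions. Chaudru de Raynal and Menozzi \cite[Theorem~1]{CM}
found H\"older exponents above which the noise restores uniqueness in law. We
prove their theorem again, under the same assumptions, by a much shorter argument.

\subsection*{Weak regularization by a degenerate noise}
For $n=1$ and a bounded drift, weak well posedness belongs to the theory of
Stroock and Varadhan \cite{SV}. Bass and Perkins \cite{BP} found an elementary
proof of uniqueness for H\"older diffusion coefficients. They compare two solutions
in total variation by means of Gaussian kernels frozen at the terminal point.
Integrable drifts were treated by Portenko \cite{Po} and by Krylov and R\"ockner
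\cite{KR}.

For the chain with a Lipschitz drift, Delarue and Menozzi \cite{DM} linearized
\eqref{SYST} along the deterministic flow and obtained Gaussian density bounds.
Menozzi \cite{Me} combined this linearization with the method of \cite{BP} to prove
weak uniqueness. For H\"older drifts, the threshold $1/3$ for $n=2$ is due to Chaudru
de Raynal \cite{Ch}, and the general case is the subject of \cite{CM}. Both papers
contain counter-examples below the thresholds, which we do not revisit.

Later work includes Schauder estimates for the chain \cite{CHM} and an extension to
L\'evy noises \cite{MM}. For $n=2$ there are two-sided heat kernel bounds
\cite{CMPZ}. When moreover $F_2=x_1$, drifts $F_1$ in Kato and Morrey classes are
treated in \cite{RZ} and \cite{JKY}, with uniqueness among solutions which are
assumed to have densities or to satisfy Krylov estimates. We know of no proof of
the full theorem other than that of \cite{CM}.

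\subsection*{Organization of the paper}
The theorem is stated below. Section~\ref{SEC_TOOLS} constructs the test functions
and derives the key inequality, Proposition~\ref{PROP_KEY}. Section~\ref{SEC_MP}
deduces the theorem from it.

\subsection*{Assumptions and main result}
All coefficients are Borel, $\sigma$ is a $d\times d$ matrix, and
$a:=\sigma\sigma^*$. Each bound below is uniform in time and in the remaining space
variables. The assumptions are those of \cite{CM}.
\begin{trivlist}
\item[\A{UE}] For some $\kappa\ge1$, $\kappa^{-1}I_d\le a\le\kappa I_d$.
\item[\A{S}] For some $\eta\in(0,1]$, $\sigma$ is $\eta$-H\"older in space. For
$2\le i\le n$, $F_i(\cdot,0)$ is bounded, the derivative $D_{x_{i-1}}F_i$ exists, is
bounded and is $\eta$-H\"older in $x_{i-1}$, and $F_i$ is $\beta_i^j$-H\"older in
$x_j$ for $i\le j\le n$.
\item[\A{D}] One of the following holds:
\begin{enumerate}
\item[(a)] $F_1(\cdot,0)$ is bounded and $F_1$ is H\"older in each space variable,
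with exponents in $(0,1]$;
\item[(b)] $F_1$ is bounded;
\item[(c)] $F_1\in L^q(\R_+,L^p(\R^{nd}))$, with $p\ge2$, $q>2$ and
$\frac{n^2d}{p}+\frac2q<1$.
\end{enumerate}
\item[\A{H}] For $2\le i\le n$, $D_{x_{i-1}}F_i$ takes its values in a closed convex
set $\mathcal E_{i-1}\subset\R^{d\times d}$ consisting of invertible matrices.
\end{trivlist}
We write \A{A} for these four assumptions together. Put $F=(F_1,\dots,F_n)$ and
\[
L_t\varphi=\langle F(t,\cdot),D\varphi\rangle
+\tfrac12\tr\big(a(t,\cdot)D^2_{x_1}\varphi\big).
\]
A \emph{solution} started at time $t$ from a law $\nu$ is a probability on
$C([t,\infty),\R^{nd})$ under which the canonical process $X$ satisfies $X_t\sim\nu$,
$\int_t^s|F_1(v,X_v)|\,dv<\infty$ a.s.\ for all $s$, and
\[
\varphi(s,X_s)-\varphi(t,X_t)-\int_t^s(\partial_v+L_v)\varphi(v,X_v)\,dv
\]
is a martingale for every compactly supported $\varphi\in C^{1,2}$. The condition on
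$F_1$ only ensures that this integral is defined. Solutions are exactly the laws
of weak solutions of \eqref{SYST}, see \cite[Section~5.4]{KS}.

\begin{theorem}[Chaudru de Raynal and Menozzi]\label{THM}
Assume \A{A} and
\begin{equation}\label{COND}
\frac{2i-3}{2j-1}<\beta_i^j\le1,\qquad 2\le i\le j\le n.
\end{equation}
For every $t\ge0$ and every initial law there is exactly one solution. In particular
\eqref{SYST} is weakly well posed.

Let $\P_{t,x}$ be the solution started from $x$ at time $t$. Under $\P_{t,x}$ the
law of $X_s$ has a density for almost every $s>t$. Moreover, let $T>0$ and let
$p',q'\in(1,\infty]$ satisfy $\frac{n^2d}{p'}+\frac2{q'}<2$. There is
$C=C(\A{A},p',q',T)$ such that, for all $(t,x)\in[0,T]\times\R^{nd}$ and all Borel $f$,
\begin{equation}\label{KRYLOV}
\E^{\P_{t,x}}\int_t^T|f(s,X_s)|\,ds\le C\|f\|_{L^{q'}([0,T],L^{p'}(\R^{nd}))}.
\end{equation}
\end{theorem}

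The proof in \cite{CM} builds a Green operator from frozen Gaussian densities and
inverts a perturbation of the identity. It requires:
\begin{itemize}
\item a measurable selection of Peano flows, and an approximate bi-Lipschitz
estimate for them;
\item two lemmas, whose proofs fill the appendix of \cite{CM}, showing that the
frozen densities form an approximate identity although they are frozen at the
integration variable;
\item a proof of \eqref{KRYLOV} in two stages, the second of which relies on the
density bounds of \cite{DM} for a regularized equation.
\end{itemize}
None of these steps occurs here, and uniqueness is proved in the three cases of
\A{D} at once. Besides standard stochastic calculus and ODE theory, the only result
we quote is weak existence for continuous coefficients of linear growth.

\section{Strategy and key tools}\label{SEC_TOOLS}

\noindent\textbf{About uniqueness.}
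As in \cite{BP,Me,CM}, we test solutions against Gaussian functions frozen along a
curve which ends at a point $y$ at time $t$. We make two choices.

First, the test function equals $g_\eps(\cdot-y)$ at time $t$, where $g_\eps$ is a
mollifier which does \emph{not} depend on $y$. It\^o's formula then computes a true
convolution of the law of $X_t$, and there is no approximation of the identity to
justify. The errors are convolutions of the earlier laws at coarser scales, so the
resulting inequality closes on quantities which are finite from the start. This is
the main new point.

Second, at time $s$ the curve follows the drift mollified at the scale $t-s+\eps$.
Condition \eqref{COND} makes the divergence of this field integrable in time, and
Liouville's formula lets us integrate in $y$. Flows of mollified drifts are a known
tool. They appear in Kulik's work on stable equations \cite{Ku} and as an auxiliary
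device in \cite{CM}; for time-dependent scales and Jacobian bounds in degenerate
settings see \cite{CMPZ,MM}.

For a singular $F_1$ we also use a classical device, found for instance in
\cite{Zh}. One bounds the occupation measure of a stopped solution in terms of
$\E\int|F_1|$, and then absorbs this term.

\medskip
\noindent\textbf{About existence.}
We add the singular part of the drift by Girsanov's theorem and Khas'minskii's
lemma \cite{Kh}, as in \cite{Po,KR,CM}.

\medskip
\noindent\textbf{Notation.}
Let $Q=n^2d$ and $B=(I_d,0,\dots,0)^*$, and write $\bar r$ for the conjugate of an
exponent $r$. We split the drift as
\[
F=G+Bb,\qquad
(G,b)=\begin{cases}(F,0)&\text{in case (a)},\\
\big((0,F_2,\dots,F_n),\,F_1\big)&\text{in cases (b) and (c)},\end{cases}
\]
and put $p=q=\infty$ in cases (a) and (b). Thus $G$ is continuous in space with
linear growth, and $b\in L^q(\R_+,L^p)$ with $Q/p+2/q<1$. Let $\bar L$ be the
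operator $L$ with $G$ in place of $F$. Let $A(s,x)$ be the $nd\times nd$ matrix with
blocks $D_{x_{i-1}}F_i(s,x)$ in the positions $(i,i-1)$ and zeros elsewhere. Note
that $\tr A=0$.

The assumptions are stable under time shifts. We therefore fix $T$ and consider
solutions on $[0,T]$ with arbitrary initial laws. Constants $C$ depend only on \A{A},
$T$ and the Lebesgue exponents, and the same constants serve on shorter intervals.
In this section they do not depend on $b$, which may be any Borel function.

For $h>0$ set
\[
S_h=\mathrm{diag}\big(h^{1/2}I_d,\,h^{3/2}I_d,\dots,h^{n-1/2}I_d\big),
\qquad \det S_h=h^{Q/2}.
\]
Let $Z$ be a standard Gaussian vector in $\R^{nd}$ and let $g_h$ be the density of
$S_hZ$. For a finite signed measure $m$ and $r\in[1,\infty]$, put
$\|m\|_r=\sup\{\int\varphi\,dm:\varphi\in C_c,\ \|\varphi\|_{L^{\bar r}}\le1\}$.
This is the total variation if $r=1$. If $r>1$ it is the $L^r$ norm of the density
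of $m$, and is infinite when there is no density. We have
\begin{equation}\label{CONV}
\|g_h*m\|_r\le Ch^{-Q/(2\bar r)}\|m\|_1,\qquad\quad
\|g_h*m\|_r\uparrow\|m\|_r\quad\text{as }h\downarrow0.
\end{equation}
The monotonicity holds because, for $h'>h$, $g_{h'}$ is the convolution of $g_h$
with a Gaussian density.

\subsection{The mollified flow and its Jacobian}
Condition \eqref{COND} says that
\[
\delta:=\min\Big(\big\{\tfrac\eta2\big\}\cup
\big\{(j-\tfrac12)\beta_i^j-(i-\tfrac32):2\le i\le j\le n\big\}\Big)
\]
is positive. It enters the proof only through the next lemma. Define
\[
R_h(s,x,\xi)=S_h^{-1}\big[G(s,x+S_h\xi)-G(s,x)-A(s,x)S_h\xi\big].
\]

\begin{lemma}[Rescaled Taylor formula]\label{LEM_TAYLOR}
For $0<h\le T+1$ and all $s,x,\xi$,
\[
|R_h(s,x,\xi)|+h^{-1}|a(s,x+S_h\xi)-a(s,x)|\le Ch^{\delta-1}(1+|\xi|^2).
\]
\end{lemma}

\begin{proof}
Let $w=S_h\xi$, so that $|w_j|\le h^{j-1/2}|\xi|$. For $i\ge2$, move first the
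variable $x_{i-1}$ and then $x_i,\dots,x_n$ one at a time. By \A{S},
\begin{align*}
|F_i(s,x+w)-F_i(s,x)-D_{x_{i-1}}F_i(s,x)w_{i-1}|
&\le C\Big(|w_{i-1}|^{1+\eta}+\sum_{j\ge i}|w_j|^{\beta_i^j}\Big)\\
&\le Ch^{i-3/2+\delta}(1+|\xi|^2).
\end{align*}
Dividing by $h^{i-1/2}$ bounds the $i$th block of $R_h$. The first block is at most
$Ch^{-1/2}(1+|w|)$, and $|a(s,x+w)-a(s,x)|\le Ch^{\eta/2}|\xi|^\eta$. Since
$\delta\le\eta/2\le1/2$, the lemma follows.
\end{proof}

Let $G^h(s,x)=\E\, G(s,x+S_hZ)$. This is a smooth function of $x$, and
differentiating the Gaussian density gives $DG^h(s,x)S_h=\E[G(s,x+S_hZ)Z^*]$. As
$\E Z=0$ and $\E ZZ^*=I$, we get
\begin{equation}\label{MOLL}
\begin{aligned}
S_h^{-1}(G^h-G)(s,x)&=\E\,R_h(s,x,Z),\\
S_h^{-1}(DG^h-A)(s,x)S_h&=\E\big[R_h(s,x,Z)Z^*\big].
\end{aligned}
\end{equation}
By Lemma~\ref{LEM_TAYLOR}, both right-hand sides are at most $Ch^{\delta-1}$ in norm.

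Now fix $t\in(0,T]$ and $\eps\in(0,1]$. For $s\in[0,t]$ and $y\in\R^{nd}$ set
\[
h_s=t-s+\eps,\qquad\quad
\dot\theta_s(y)=G^{h_s}(s,\theta_s(y)),\quad\theta_t(y)=y.
\]
Since $h_s\ge\eps$, \eqref{MOLL} shows that this vector field has a bounded spatial
derivative. Hence each $\theta_s$ is a $C^1$ diffeomorphism of $\R^{nd}$.

\begin{lemma}[Change of variables]\label{LEM_FLOW}
For $r\in[1,\infty]$, $\|f\circ\theta_s\|_{L^r}\le C\|f\|_{L^r}$, with $C$
independent of $s,t,\eps$.
\end{lemma}

\begin{proof}
The trace of the second identity in \eqref{MOLL} gives $|\dv G^h|\le Ch^{\delta-1}$.
By Liouville's formula,
\[
\det D\theta_s(y)=\exp\Big(-\int_s^t\dv G^{h_v}(v,\theta_v(y))\,dv\Big)
\ge e^{-CT^\delta/\delta}.\qedhere
\]
\end{proof}

\subsection{Multi-scale Gaussian test functions}
Fix also $y$, and abbreviate $\theta_s=\theta_s(y)$, $A_s=A(s,\theta_s)$ and
$a_s=a(s,\theta_s)$. Let the symmetric matrix $H_s$, $s\in[0,t]$, solve the linear
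equation
\begin{equation}\label{LYAP}
\dot H_s=A_sH_s+H_sA_s^*-Ba_sB^*,\qquad H_t=S_\eps^2.
\end{equation}
The next lemma is a variant, with a non-zero terminal covariance, of the good
scaling property of \cite[Proposition~3.4]{DM}. The proof is in the same spirit.

\begin{lemma}[Covariance]\label{LEM_COV}
We have $C^{-1}S_{h_s}^2\le H_s\le CS_{h_s}^2$, with $C$ independent of $s,t,\eps,y$.
\end{lemma}

\begin{proof}
Let $h=h_s$, and let $\zeta$ solve $\dot\zeta_v=-A_v^*\zeta_v$ on $[s,t]$, where
$\zeta_s$ is any vector with $|S_h\zeta_s|=1$. By \eqref{LYAP},
$\frac d{dv}\langle H_v\zeta_v,\zeta_v\rangle=-\langle a_v\zeta^1_v,\zeta^1_v\rangle$.
Put $\ell=(t-s)/h=1-\eps/h$ and $z_v=S_h\zeta_{s+hv}$ for $v\in[0,\ell]$. Then
\[
\langle H_s\zeta_s,\zeta_s\rangle
=|S_{1-\ell}\,z_\ell|^2+\int_0^\ell\langle a_{s+hv}z^1_v,z^1_v\rangle\,dv,
\]
and we must bound this quantity above and below by positive constants. The path $z$
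satisfies
\begin{equation}\label{ADJ}
|z_0|=1,\qquad\dot z^n_v=0,\qquad
\dot z^{i-1}_v=-M_i(v)^*z^i_v\quad(2\le i\le n),
\end{equation}
where $M_i$ is measurable with values in $\mathcal E_{i-1}$. We may assume that
$\mathcal E_{i-1}$ is compact, by intersecting it with a ball. Gronwall's lemma gives
$C^{-1}\le|z_v|\le C$. This proves the upper bound, and the lower bound when
$\ell\le1/2$.

For $\ell>1/2$, let $\mathcal Z$ be the set of all solutions of \eqref{ADJ} on
$[0,1/2]$, for all such $M_i$. It is compact for uniform convergence. Indeed its
elements are equi-Lipschitz, and by convexity the measurable
$\mathcal E_{i-1}$-valued maps form a weakly compact subset of $L^2$. No
$z\in\mathcal Z$ has $z^1\equiv0$: as $M_i$ is invertible, $z^{i-1}\equiv0$ forces
$z^i\equiv0$, and we would get $z_0=0$. So $\int_0^{1/2}|z^1_v|^2dv$ has a positive
minimum on $\mathcal Z$, and \A{UE} concludes the proof.
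\end{proof}

Let $\Phi(w,H)$ be the centred Gaussian density with covariance $H$, evaluated at
$w$. Our test function is
\[
u(s,x)=\Phi(x-\theta_s,H_s),\qquad\text{so that}\qquad u(t,x)=g_\eps(x-y).
\]

\begin{proposition}[Test functions]\label{PROP_TEST}
There are $C,\Lambda\ge1$, independent of $t,\eps,y$, such that on $[0,t]\times\R^{nd}$
\[
u+h_s^{1/2}|D_{x_1}u|+h_s^{1-\delta}|(\partial_s+\bar L_s)u|
\le C\,g_{\Lambda h_s}(x-\theta_s(y)).
\]
\end{proposition}

\begin{proof}
We have $\partial_s\Phi(w,H_s)=\frac12\tr(\dot H_sD^2\Phi)$. Also
$HD^2\Phi=(ww^*H^{-1}-I)\Phi$ and $\tr A_s=0$, so that
$\tr(A_sHD^2\Phi)=-\langle A_sw,D\Phi\rangle$. Hence, by \eqref{LYAP},
\[
\partial_su=-\langle\dot\theta_s+A_s(x-\theta_s),Du\rangle
-\tfrac12\tr(a_sD^2_{x_1}u).
\]
Write $h=h_s$ and $x=\theta_s+S_h\xi$. With the first identity in \eqref{MOLL}, this
gives
\[
(\partial_s+\bar L_s)u
=\big\langle R_h(s,\theta_s,\xi)-\E R_h(s,\theta_s,Z),\,S_hDu\big\rangle
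+\tfrac12\tr\big((a(s,x)-a_s)D^2_{x_1}u\big).
\]
As a function of $\xi$, $h^{Q/2}u$ is the centred Gaussian density with covariance
$S_h^{-1}H_sS_h^{-1}$. By Lemma~\ref{LEM_COV} there is $c>0$ such that
\[
u+|S_hDu|+h|D^2_{x_1}u|\le Ch^{-Q/2}e^{-c|\xi|^2}.
\]
By Lemma~\ref{LEM_TAYLOR}, the left-hand side in the statement is therefore at most
$C(1+|\xi|^2)h^{-Q/2}e^{-c|\xi|^2}$. For $\Lambda\ge1$ we have
$g_{\Lambda h}(S_h\xi)\ge(2\pi)^{-nd/2}(\Lambda h)^{-Q/2}e^{-|\xi|^2/(2\Lambda)}$,
so $\Lambda=\max(1,1/c)$ works.
\end{proof}

\subsection{A Duhamel inequality for the marginal laws}
Given a solution $\P$, let $\mu_t$ be the law of $X_t$. For integers $k\ge1$ set
\[
\tau_k=\inf\Big\{t\le T:\int_0^t|b(s,X_s)|\,ds\ge k\Big\},\qquad
\mu^k_t=\P(X_t\in\cdot\,,\ t<\tau_k),
\]
with $\inf\emptyset=\infty$. Then $\mu^k_t\uparrow\mu_t$. For a measure $m$, let
$|b_sm|$ denote the measure $|b(s,x)|\,|m|(dx)$ and $\|b_sm\|_1$ its mass. By
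construction,
\begin{equation}\label{STOP}
\int_0^T\|b_s\mu^k_s\|_1\,ds\le k.
\end{equation}
Given $p'\in[1,\infty]$, $q'\in(1,\infty]$, $\lambda\ge1$ and a family
$m=(m_t)_{t\in[0,T]}$ of signed measures, put
\[
\gamma=\frac12\Big(1-\frac Q{p'}-\frac2{q'}\Big),\qquad
\tn{m}=\Big\|t\mapsto e^{-\lambda t}\|m_t\|_{\bar p'}\Big\|_{L^{\bar q'}(0,T)}.
\]

\begin{proposition}[Key inequality]\label{PROP_KEY}
Suppose that $\gamma>0$, or that $b=0$ and $\gamma>-1/2$. There are $C$ and
$\lambda_0$ such that, for all $\lambda\ge\lambda_0$,
\begin{equation}\label{KEY}
\tn{m}\le C\|m_0\|_1+C\lambda^{-\gamma}\int_0^Te^{-\lambda s}\|b_sm_s\|_1\,ds
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $m=\mu^k$, for any solution and any $k$;
\item[(ii)] $m=\mu-\tilde\mu$, for two solutions such that $\tn{\mu+\tilde\mu}$ and
$\int_0^T\|b_s(\mu_s+\tilde\mu_s)\|_1ds$ are finite.
\end{enumerate}
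\end{proposition}

\begin{proof}
Fix $t,\eps,y$. It\^o's formula applies to $u(s,X_s)=\Phi(X_s-\theta_s,H_s)$,
because $\Phi$ is smooth and $\theta,H$ are absolutely continuous. By
Proposition~\ref{PROP_TEST}, the functions $u$, $D_{x_1}u$ and
$(\partial_s+\bar L_s)u$ are bounded. Since
$L_su=\bar L_su+\langle b,D_{x_1}u\rangle$, we may take expectations at time
$t\wedge\tau_k$:
\[
\E\,u(t\wedge\tau_k,X_{t\wedge\tau_k})
=\int u(0,\cdot)\,d\mu_0+\int_0^t\!\!\int(\partial_s+L_s)u\,d\mu^k_s\,ds.
\]
In case (i) we note that the left-hand side is at least $g_\eps*\mu^k_t(y)$, as
$u\ge0$. In case (ii) we let $k\to\infty$ and subtract the identities for the two
solutions. In both cases Proposition~\ref{PROP_TEST} yields
\begin{align*}
|g_\eps*m_t|(y)\le{}&C\big(g_{\Lambda h_0}*|m_0|\big)(\theta_0(y))\\
&+C\int_0^t\Big(h_s^{\delta-1}g_{\Lambda h_s}*|m_s|
+h_s^{-1/2}g_{\Lambda h_s}*|b_sm_s|\Big)(\theta_s(y))\,ds.
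\end{align*}
Take the $L^r$ norm in $y$, with $r=\bar p'$. We use Minkowski's inequality,
Lemma~\ref{LEM_FLOW}, \eqref{CONV}, and the bounds $\Lambda h_s\ge\eps$ and
$h_s\ge t-s$. With $\alpha=Q/(2p')$, we obtain
\begin{equation}\label{DUHAMEL}
\begin{aligned}
\|g_\eps*m_t\|_r\le{}&Ct^{-\alpha}\|m_0\|_1
+C\int_0^t(t-s)^{\delta-1}\big\|g_\eps*|m_s|\big\|_r\,ds\\
&+C\int_0^t(t-s)^{-\frac12-\alpha}\|b_sm_s\|_1\,ds.
\end{aligned}
\end{equation}
Now multiply by $e^{-\lambda t}=e^{-\lambda(t-s)}e^{-\lambda s}$ and take the
$L^{\bar q'}(0,T)$ norm. The function $t^{-\alpha}$ lies in $L^{\bar q'}(0,T)$
because $\gamma>-1/2$. The kernel $e^{-\lambda t}t^{\delta-1}$ has $L^1(\R_+)$ norm
$C\lambda^{-\delta}$. If $\gamma>0$, the kernel $e^{-\lambda t}t^{-1/2-\alpha}$ has
$L^{\bar q'}(\R_+)$ norm $C\lambda^{-\gamma}$; if $b=0$, the last term is absent.
Young's inequality gives
\[
\tn{g_\eps*m}\le C\|m_0\|_1+C\lambda^{-\delta}\,\tn{\,g_\eps*|m|\,}
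+C\lambda^{-\gamma}\int_0^Te^{-\lambda s}\|b_sm_s\|_1\,ds.
\]
Choose $\lambda_0$ with $C\lambda_0^{-\delta}\le1/2$. In case (i), $|m|=m$ and
$\tn{g_\eps*m}$ is finite by \eqref{CONV}, so we absorb the middle term and then let
$\eps\downarrow0$. In case (ii), $\tn{\,g_\eps*|m|\,}\le\tn{m}<\infty$, so we let
$\eps\downarrow0$ and then absorb.
\end{proof}

\section{Well posedness of the martingale problem}\label{SEC_MP}

We now prove Theorem~\ref{THM}. We write $\|f\|_{q',p'}$ for the norm of
$L^{q'}([0,T],L^{p'}(\R^{nd}))$.

\subsection{Existence of densities}\label{SEC_DENS}
Consider any solution, and choose finite $p',q'$ with $\gamma>0$. By \eqref{KEY} and
\eqref{STOP}, $\tn{\mu^k}<\infty$. Since $\bar p'>1$, the measure $\mu^k_t$ has a
density for almost every $t$. The same then holds for $\mu_t=\sup_k\mu^k_t$.

\begin{remark}
This step uses no integrability of $b$ except $\int_0^T|b(s,X_s)|\,ds<\infty$ a.s.,
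and it allows a Lipschitz $G_1$ at the same time. So the absolute continuity that
Ren and Zhang \cite{RZ} include in their definition of a weak solution holds
automatically. This answers a question raised after that definition.
\end{remark}

\subsection{Uniqueness under \A{D}-(a), (b) and (c)}\label{SEC_UNIQ}
Take $(p',q')=(p,q)$, so that $\gamma>0$. If $m_s$ has a density for almost every
$s$, H\"older's inequality gives
\begin{equation}\label{HOLDER}
\int_0^Te^{-\lambda s}\|b_sm_s\|_1\,ds\le\|b\|_{q,p}\,\tn{m}.
\end{equation}
Fix $\lambda\ge\lambda_0$ so large that $C\lambda^{-\gamma}\|b\|_{q,p}\le1/2$ in
\eqref{KEY}. In both cases of Proposition~\ref{PROP_KEY} we then have
\begin{equation}\label{CONTRACT}
\tn{m}\le C\|m_0\|_1+\tfrac12\tn{m}.
\end{equation}

Apply this first to $m=\mu^k$. Its norm is finite by \eqref{KEY} and \eqref{STOP}, so
$\tn{\mu^k}\le2C$. By monotone convergence, every solution satisfies $\tn{\mu}\le2C$,
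and $\int_0^T\|b_s\mu_s\|_1ds<\infty$ by \eqref{HOLDER}.

Consequently, any two solutions $\P,\tilde\P$ fall under case (ii). If they have the
same initial law, \eqref{CONTRACT} gives $\tn{\mu-\tilde\mu}=0$. Thus
$\mu_t=\tilde\mu_t$ for almost every $t$, and for every $t$ by continuity of the paths.

The passage to finite-dimensional laws is the usual induction. Suppose that $\P$ and
$\tilde\P$ agree on $\sigma(X_{t_1},\dots,X_{t_j})$, where $t_1<\dots<t_j$, and let
$\Gamma$ be an event of positive probability in this $\sigma$-field. After time $t_j$,
$\P(\cdot\,|\,\Gamma)$ and $\tilde\P(\cdot\,|\,\Gamma)$ are solutions with the same
initial law. They therefore give the same law to $X_{t_{j+1}}$, for any $t_{j+1}>t_j$.
Hence $\P=\tilde\P$.

\subsection{Existence and Krylov bounds under \A{D}-(a)}\label{SEC_B0}
Here $b=0$. We use Skorokhod's existence theorem in the following form \cite{HS}:
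an SDE whose coefficients are Borel, continuous in space, and of linear growth
uniformly in time has a weak solution on $[0,T]$ for every initial law. This gives
existence.

Let $p'\ge1$ and $q'>1$ satisfy $Q/p'+2/q'<2$, that is, $\gamma>-1/2$. As $b=0$ we
have $\mu^k=\mu$, and \eqref{KEY} with $\lambda=\lambda_0$ reads $\tn{\mu}\le C$. By
H\"older's inequality, $\E\int_0^T|f(s,X_s)|\,ds\le C\|f\|_{q',p'}$, which is
\eqref{KRYLOV}.

The constant does not depend on the initial time or law. We may therefore apply the
bound to the solution conditioned on any event of $\F_s$, where $(\F_s)$ is the
filtration of the solution. This gives
\begin{equation}\label{KRYLOV_COND}
\E\Big[\int_s^T|f(v,X_v)|\,dv\,\Big|\,\F_s\Big]\le C\|f\|_{q',p'},
\qquad 0\le s\le T.
\end{equation}

\subsection{Existence and Krylov bounds under \A{D}-(b) and (c)}
The drift $G$ falls under case (a). Let $(X,W)$ be a weak solution with drift $G$,
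under a probability $\bar\P$. We claim that for every $\rho>0$,
\begin{equation}\label{EXP}
\bar\E\exp\Big(\rho\int_0^T|b(s,X_s)|^2ds\Big)\le C_\rho,
\end{equation}
uniformly in the initial law.

Take $p'=p/2\ge1$, and $q'\in(1,q/2)$ such that $Q/p'+2/q'<2$. This is possible
because $Q/p+2/q<1$. For an interval $I=[s_0,s_1]$, the function
$f=\rho|b|^2\mathbf 1_I$ satisfies
$\|f\|_{q',p'}\le\rho|I|^{1/q'-2/q}\|b\|_{q,p}^2$. So the right-hand side of
\eqref{KRYLOV_COND} is at most $1/2$ when $|I|$ is small enough. Following
Khas'minskii \cite{Kh}, write the $j$th power of $\int_If(v,X_v)\,dv$ as $j!$ times an
integral over ordered times, and condition successively. This gives
\[
\bar\E\Big[\exp\Big(\int_If(v,X_v)\,dv\Big)\,\Big|\,\F_{s_0}\Big]
\le\sum_{j\ge0}2^{-j}=2.
\]
Cutting $[0,T]$ into finitely many such intervals proves \eqref{EXP}.

The process $\psi_s=(\sigma^{-1}b)(s,X_s)$ satisfies
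$|\psi_s|^2\le\kappa|b(s,X_s)|^2$. By \eqref{EXP} and Novikov's criterion,
\[
M=\exp\Big(\int_0^T\langle\psi_s,dW_s\rangle-\frac12\int_0^T|\psi_s|^2ds\Big)
\]
has mean one. By Girsanov's theorem, $X$ solves \eqref{SYST} on $[0,T]$ under
$\P=M\bar\P$. Moreover $M$ has moments of all orders, bounded uniformly in the initial
law. Indeed, by the Cauchy--Schwarz inequality,
\[
(\bar\E M^r)^2\le\bar\E\exp\Big((2r^2-r)\int_0^T|\psi_s|^2ds\Big),\qquad r\ge1.
\]

Let now $p',q'$ be as in Theorem~\ref{THM}. Choose $\vartheta>1$ so close to $1$ that
$(p'/\vartheta,q'/\vartheta)$ satisfies the same conditions. H\"older's inequality and
Section~\ref{SEC_B0}, applied to $|f|^\vartheta$, give
\[
\E\int_0^T|f(s,X_s)|\,ds
\le\big(T\,\bar\E M^{\bar\vartheta}\big)^{1/\bar\vartheta}
\Big(\bar\E\int_0^T|f(s,X_s)|^\vartheta ds\Big)^{1/\vartheta}
\le C\|f\|_{q',p'}.
\]
This is \eqref{KRYLOV}.

Finally, in all three cases, Section~\ref{SEC_UNIQ} shows that the solutions on the
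intervals $[0,T]$, $T>0$, are consistent. They therefore define a unique solution on
$[0,\infty)$. The proof of Theorem~\ref{THM} is complete. \qed

\begin{thebibliography}{CMPZ}

\bibitem[BP]{BP} R.~F. Bass and E.~A. Perkins,
\emph{A new technique for proving uniqueness for martingale problems},
Ast\'erisque \textbf{327} (2009), 47--53; arXiv:0710.0860.

\bibitem[Ch]{Ch} P.-E. Chaudru de Raynal,
\emph{Weak regularization by stochastic drift: result and counter example},
Discrete Contin. Dyn. Syst. \textbf{38} (2018), 1269--1291.

\bibitem[CHM]{CHM} P.-E. Chaudru de Raynal, I. Honor\'e and S. Menozzi,
\emph{Sharp Schauder estimates for some degenerate Kolmogorov equations},
Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{22} (2021); arXiv:1810.12227.

\bibitem[CM]{CM} P.-E. Chaudru de Raynal and S. Menozzi,
\emph{Regularization effects of a noise propagating through a chain of differential
equations: an almost sharp result},
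Trans. Amer. Math. Soc. \textbf{375} (2022), 1--45; arXiv:1710.03620.

\bibitem[CMPZ]{CMPZ} P.-E. Chaudru de Raynal, S. Menozzi, A. Pesce and X. Zhang,
\emph{Heat kernel and gradient estimates for kinetic SDEs with low regularity
coefficients}, Bull. Sci. Math. \textbf{183} (2023); arXiv:2203.11515.

\bibitem[DM]{DM} F. Delarue and S. Menozzi,
\emph{Density estimates for a random noise propagating through a chain of
differential equations}, J. Funct. Anal. \textbf{259} (2010), 1577--1630.

\bibitem[HS]{HS} M. Hofmanov\'a and J. Seidler,
\emph{On weak solutions of stochastic differential equations},
Stoch. Anal. Appl. \textbf{30} (2012), 100--121.

\bibitem[JKY]{JKY} J.-F. Jabir, D. Kinzebulatov and C. Yue,
\emph{Kinetic SDEs and kinetic Fokker--Planck equations with critical Morrey-type
drifts, and local blow-ups}, arXiv:2610.17319 (2026).

\bibitem[KS]{KS} I. Karatzas and S.~E. Shreve,
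\emph{Brownian Motion and Stochastic Calculus}, 2nd ed., Springer, 1991.

\bibitem[Kh]{Kh} R.~Z. Khas'minskii,
\emph{On positive solutions of the equation $\mathfrak Au+Vu=0$},
Theory Probab. Appl. \textbf{4} (1959), 309--318.

\bibitem[KR]{KR} N.~V. Krylov and M. R\"ockner,
\emph{Strong solutions of stochastic equations with singular time dependent drift},
Probab. Theory Related Fields \textbf{131} (2005), 154--196.

\bibitem[Ku]{Ku} A. Kulik,
\emph{On weak uniqueness and distributional properties of a solution to an SDE with
$\alpha$-stable noise}, Stochastic Process. Appl. \textbf{129} (2019), 473--506;
arXiv:1511.00106.

\bibitem[MM]{MM} L. Marino and S. Menozzi,
\emph{Weak well-posedness for a class of degenerate L\'evy-driven SDEs with H\"older
continuous coefficients}, Stochastic Process. Appl. \textbf{162} (2023);
arXiv:2107.04325.

\bibitem[Me]{Me} S. Menozzi,
\emph{Parametrix techniques and martingale problems for some degenerate Kolmogorov
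equations}, Electron. Commun. Probab. \textbf{16} (2011), 234--250.

\bibitem[Po]{Po} N.~I. Portenko,
\emph{Generalized Diffusion Processes}, Amer. Math. Soc., 1990.

\bibitem[RZ]{RZ} C. Ren and X. Zhang,
\emph{Heat kernel estimates for kinetic SDEs with drifts being unbounded and in
Kato's class}, Bernoulli \textbf{31} (2025); arXiv:2401.13873.

\bibitem[SV]{SV} D.~W. Stroock and S.~R.~S. Varadhan,
\emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem[Zh]{Zh} X. Zhang,
\emph{Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev
diffusion coefficients}, Electron. J. Probab. \textbf{16} (2011), 1096--1116.

\end{thebibliography}

\end{document}
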